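\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Nonlinear transport equations and narrow beams]
{Recovery of a time-dependent nonlinearity in transport equations by narrow beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lai and Zhou that initial, final and
boundary data determine the time-dependent coefficient of a power nonlinearity
in the transport equation, provided that an attenuated X-ray transform is
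injective. The input is a small multiple of the attenuated indicator function of
a narrow beam of light rays. For such an input the scattering is uniformly
smaller than the nonlinear term, and an integration along each ray gives the
light ray transform of the coefficient. No geometric optics solutions or adjoint
equations are needed. The same argument treats Euclidean domains and
non-trapping manifolds with strictly convex boundary, in every dimension
$n\geq2$ and for every bounded scattering coefficient.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a nonlinear absorption term in the transport
equation. Throughout, $(\overline M,g)$ is a smooth compact non-trapping
Riemannian manifold of dimension $n\geq2$ with strictly convex boundary, and $M$
is its interior. Smooth bounded strictly convex domains in $\R^n$ are the basic
examples. We write $SM$ for the unit sphere bundle, $S_xM$ for its fibers, $X$
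for the geodesic vector field and $\nu$ for the outer unit normal of $\p M$. For
a fixed $T>0$, put
\begin{gather*}
\p_\pm SM:=\{(x,v)\in S\overline M:\ x\in\p M,\ \pm g(\nu(x),v)>0\},\\
M_T:=(0,T)\times M,\qquad SM_T:=(0,T)\times SM,\qquad
\p_\pm SM_T:=(0,T)\times\p_\pm SM.
\end{gather*}
Particles enter $SM_T$ through $\Gamma_-$ and leave it through $\Gamma_+$, where
$$
\Gamma_-:=(\{0\}\times SM)\cup\p_-SM_T,\qquad
\Gamma_+:=(\{T\}\times SM)\cup\p_+SM_T.
$$

Given an integer $m\geq2$ and $q\in L^\infty(M_T)$, the problem under study is
\begin{equation}\label{eq:main}
\left\{\begin{array}{rcll}
\p_tf+Xf+\sigma f+qf^m&=&K(f)&\hbox{in }SM_T,\\
f&=&h&\hbox{on }\Gamma_-,
\end{array}\right.
\end{equation}
with the scattering operator
$$
K(f)(t,x,v):=\int_{S_xM}\mu(x,v,v')f(t,x,v')\,dv'.
$$
Thus $h$ comprises both the initial and the incoming data. The coefficients
$\sigma$ and $\mu$ are measurable and satisfy
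\begin{equation}\label{eq:coeff}
0\leq\sigma(x,v)\leq\sigma_0,\qquad|\mu(x,v,v')|\leq\mu_0
\end{equation}
for some constants $\sigma_0,\mu_0>0$. When $\delta>0$ is small, each $h$ in
$$
\mathcal X_\delta:=\{h\in L^\infty(\Gamma_-):\ \|h\|_{L^\infty}\leq\delta\}
$$
gives rise to exactly one bounded solution $f$; see Theorem~\ref{thm:forward}.
The inverse problem is to find $q$ from the measurement operator
$$
\mathcal A_q:\mathcal X_\delta\to L^\infty(\Gamma_+),\qquad
\mathcal A_q(h):=f|_{\Gamma_+}.
$$

We briefly recall earlier work. For the linear equation, Choulli and Stefanov
\cite{CS96,CS99} recovered $\sigma$ and $\mu$ by separating the unscattered and
scattered parts of solutions with singular sources. Riemannian results can be
found in \cite{McD,Rezig}, and \cite{Bal} is a survey. Time-dependent absorption
was treated by Bellassoued and Boughanja \cite{BB} with geometric optics (GO)
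solutions. Among nonlinear models, the stationary two-photon absorption equation
was studied with collimated sources by Ren and Zhong \cite{RZ} and by Stefanov
and Zhong \cite{SZ}, and concentrated incoming data were recently used for the
linearized BGK equation in \cite{LZ26}. Lai, Uhlmann and Zhou \cite{LUZ}
recovered time-independent coefficients of semilinear transport equations by
Carleman estimates. The problem above, in which $q$ depends on time, is that of
Lai and Zhou \cite{LZ}. Our purpose is to simplify the proof of their uniqueness
theorem.

\subsection{Main result}
Denote the geodesic flow by $\rho_s(x,v)=(\gamma_{x,v}(s),\dot\gamma_{x,v}(s))$,
and let $\tau(x,v)$ be the time at which $\gamma_{x,v}$ leaves $\overline M$.

\begin{definition}
Let $\omega\in L^\infty(SM)$, $(x,v)\in\p_-SM$ and $t\in\R$. The
\emph{attenuated X-ray transform} of $F\in L^\infty(M)$ and the
\emph{attenuated light ray transform} of $S\in L^\infty(\R\times M)$ are
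\begin{align*}
I_\omega F(x,v)&:=\int_0^{\tau(x,v)}F(\gamma_{x,v}(s))\,
e^{-\int_0^s\omega(\rho_r(x,v))\,dr}\,ds,\\
L_\omega S(t,x,v)&:=\int_0^{\tau(x,v)}S(t+s,\gamma_{x,v}(s))\,
e^{-\int_0^s\omega(\rho_r(x,v))\,dr}\,ds.
\end{align*}
We call $I_\omega$ \emph{injective} if the only $F\in L^\infty(M)$ with
$I_\omega F=0$ almost everywhere (a.e.) is $F=0$. Functions on $M_T$ are
extended by zero to $\R\times M$.
\end{definition}

\begin{theorem}[Euclidean and Riemannian settings]\label{thm:main}
Let $(M,g)$ be as above, of any dimension $n\geq2$. Suppose that $\sigma$ and
$\mu$ satisfy \eqref{eq:coeff} and that $I_{(m-1)\sigma}$ is injective. If
$q_1,q_2\in L^\infty(M_T)$ and $\mathcal A_{q_1}=\mathcal A_{q_2}$ on
$\mathcal X_\delta$ for some $\delta>0$, then
$$
q_1=q_2\quad\hbox{a.e. in }M_T.
$$
\end{theorem}

This contains Theorems 1.1, 1.2 and 1.4 of \cite{LZ}. Those results cover,
respectively, Euclidean domains, surfaces on which $\mu$ obeys a symmetry and a
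vanishing condition, and manifolds with $\mu=0$. They also assume that $\mu$ is
nonnegative and that its integrals in $v$ and in $v'$ are dominated by $\sigma$.
None of these restrictions is needed here. The injectivity hypothesis is the
same as in \cite{LZ}; see Corollary 1.3 there for cases in which it is known to
hold.

The proof has two steps. The first shows that $\mathcal A_q$ determines
$L_{(m-1)\sigma}q$, and this is where the simplification lies. In \cite{LZ} this
step involves an $m$-th order linearization, an integral identity with solutions
of the adjoint equation, GO solutions whose remainders must be shown to decay in
$L^2$, and a localization by approximate identities. We instead send data of
size $\eps$ along a beam of rays which, at each point, occupies a fraction at
most $\eps^m$ of the directions. The scattering term is then $O(\eps^{m+1})$ in
$L^\infty$, while the nonlinear term is of order $\eps^m$. Integrating the
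equation along a ray of the beam gives $L_{(m-1)\sigma}q$ on that ray up to
$O(\eps)$, and finitely many such beams cover all rays.

The use of angular concentration to suppress scattering is classical
\cite{CS96,CS99}. The closest precedent we know is \cite{SZ}, where, for a
stationary Euclidean model, the scattering is controlled through the supremum of
the angular average of the solution, and the scattering-free equation is solved
as an ordinary differential equation along lines. Here the sources are bounded
indicator functions rather than approximations of a delta function. This keeps
them in $\mathcal X_\delta$ and makes all estimates pointwise. The required
bound on the angular average comes from the same contraction that constructs the
solution.

The second step passes from $I_\omega$ to $L_\omega$ and is not new. We use the
argument of \cite[Section 3.4]{LZ}, which follows \cite{FIKO,FIO}, written with
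moments in time in place of derivatives of the Fourier transform.

Section~\ref{sec:forward} solves the forward problem and constructs the beams.
Section~\ref{sec:inverse} carries out the two steps and proves
Theorem~\ref{thm:main}. Apart from elementary analysis, only the standard
geometric facts listed in Section~\ref{sec:notation} are used without proof.

\section{Preliminaries and forward problem}\label{sec:forward}

\subsection{Notations}\label{sec:notation}
Let $d\Sigma$ be the Liouville measure on $SM$, and let $d\xi$ be $|g(\nu,v)|$
times the volume form of $\p SM$. The following facts can be found in
\cite[Chapter 3]{PSU}.
\begin{enumerate}
\item[(a)] $(\overline M,g)$ embeds isometrically in a closed Riemannian
manifold $\widehat M$ of the same dimension, and $D:=\sup\tau$ is finite.
\item[(b)] The map $(x,v,s)\mapsto\rho_s(x,v)$ is a diffeomorphism from
$\{(x,v)\in\p_-SM,\ 0<s<\tau(x,v)\}$ onto $SM$ which takes $d\xi\,ds$ to
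$d\Sigma$ (Santal\'o's formula). The map $(x,v)\mapsto\rho_{\tau(x,v)}(x,v)$ is
a diffeomorphism from $\p_-SM$ onto $\p_+SM$ which preserves $d\xi$.
\end{enumerate}

To $z=(t_0,x_0,v_0)\in\R\times\p_-SM$ we associate the \emph{ray}
$$
z(s):=(t_0+s,\rho_s(x_0,v_0)),\qquad0\leq s\leq\tau(x_0,v_0).
$$
It lies in $SM_T$ exactly when $a<s<b$, where
$$
a=a(z):=\max\{0,-t_0\},\qquad b=b(z):=\min\{\tau(x_0,v_0),T-t_0\}.
$$
Let $\mathcal R:=\{z:\ a(z)<b(z)\}$, with the measure $dt_0\,d\xi$. By (b), the
pairs $(z,s)$ with $z\in\mathcal R$ and $a<s<b$ are measure-preserving
coordinates on $SM_T$, and in these coordinates $\p_t+X=\p_s$. Also by (b), the
maps $z\mapsto z(a)$ and $z\mapsto z(b)$ identify $\mathcal R$ with $\Gamma_-$
and with $\Gamma_+$, up to null sets and preserving measure. Consequently, a
statement that holds a.e.\ in $SM_T$, or a.e.\ on $\Gamma_\pm$, holds a.e.\
along a.e.\ ray, or at the corresponding endpoint of a.e.\ ray.

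We write $\av u$ for the average over directions,
$$
\av u(t,x):=\frac1{|\mathbb S^{n-1}|}\int_{S_xM}u(t,x,v)\,dv.
$$

\begin{definition}
A \emph{beam} is a measurable set $B\subset\mathcal R$. Its indicator function
$\chi_B$ is defined by $\chi_B(z(s)):=\mathbf 1_B(z)$ for $a\leq s\leq b$. The
beam has \emph{aperture at most $\eta$} if $\av{\chi_B}\leq\eta$ a.e.\ in $M_T$.
\end{definition}

For example, $\mathcal R$ itself is a beam of aperture at most $1$.

\subsection{The forward problem}
A bounded solution of \eqref{eq:main} has a bounded $s$-derivative. It is
therefore Lipschitz along a.e.\ ray, and its traces on $\Gamma_\pm$ are its
values at the endpoints. We remove $\sigma$ with the usual integrating factor
$$
\Theta(z(s)):=e^{-\int_0^s\sigma(\rho_r(x_0,v_0))\,dr},\qquad
e^{-\sigma_0D}\leq\Theta\leq1.
$$
Set $u:=f/\Theta$ and
$$
N(u):=\Theta^{-1}K(\Theta u)-q\Theta^{m-1}u^m.
$$
The equation becomes $\p_su=N(u)$, so \eqref{eq:main} is equivalent to
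\begin{equation}\label{eq:integral}
u=H+JN(u),
\end{equation}
where
$$
H(z(s)):=(h/\Theta)(z(a)),\qquad JF(z(s)):=\int_a^sF(z(r))\,dr.
$$
All that we use about the scattering is the bound
\begin{equation}\label{eq:K}
|\Theta^{-1}K(\Theta u)|\leq\kappa\av{|u|},\qquad
\kappa:=e^{\sigma_0D}\mu_0|\mathbb S^{n-1}|.
\end{equation}

The next theorem solves \eqref{eq:integral} and shows that data carried by a
narrow beam produce a solution with small angular average.

\begin{theorem}[Well-posedness]\label{thm:forward}
Assume \eqref{eq:coeff} and let $q\in L^\infty(M_T)$. Then \eqref{eq:integral}
has at most one bounded solution. Moreover, there is a constant $C_0\geq1$,
depending only on $\kappa$, $T$, $m$ and $\|q\|_{L^\infty}$, with the following
property. If $B$ is a beam of aperture at most $\eta\in(0,1]$, and
$|H|\leq\eps\chi_B$ with $0<\eps\leq1/C_0$, then \eqref{eq:integral} has a
bounded solution, and
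\begin{equation}\label{eq:bounds}
|u|\leq C_0\eps,\qquad\av{|u|}\leq C_0\eps\eta\qquad\hbox{a.e.}
\end{equation}
\end{theorem}

\begin{proof}
Given $R>0$, put $\lambda:=2(2\kappa+mR^{m-1}\|q\|_{L^\infty})$ and
$$
\psi:=e^{\lambda t}(\chi_B+\eta),\qquad
\|u\|_\psi:=\|u/\psi\|_{L^\infty(SM_T)}.
$$
This norm is equivalent to the $L^\infty$ norm. Since $\av{\chi_B}\leq\eta$ and
$\chi_B$ is constant along rays,
\begin{equation}\label{eq:psi}
\av\psi\leq2\eta e^{\lambda t}\leq2\psi,\qquad J\psi\leq\psi/\lambda.
\end{equation}
If $|u|,|w|\leq R$, then \eqref{eq:K} and \eqref{eq:psi} give
$$
|N(u)-N(w)|\leq\kappa\av{|u-w|}+mR^{m-1}\|q\|_{L^\infty}|u-w|
\leq\tfrac\lambda2\|u-w\|_\psi\,\psi,
$$
and hence
\begin{equation}\label{eq:contraction}
\|JN(u)-JN(w)\|_\psi\leq\tfrac12\|u-w\|_\psi.
\end{equation}
Uniqueness follows by taking $B=\mathcal R$, $\eta=1$, and $R$ a common bound
for two solutions.

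For existence, take $R=1$ and $C_0:=4e^{\lambda T}$. Every $u$ in the ball
$\{\|u\|_\psi\leq2\eps\}$ satisfies \eqref{eq:bounds}, by $\psi\leq2e^{\lambda T}$
and \eqref{eq:psi}. In particular $|u|\leq1$, so \eqref{eq:contraction} applies
on this ball. As $\|H\|_\psi\leq\eps$ and $N(0)=0$, the map $u\mapsto H+JN(u)$
is a contraction of the ball into itself. Its fixed point is the solution.
\end{proof}

The case $B=\mathcal R$, $\eta=1$ shows that $\mathcal A_q$ is defined on
$\mathcal X_\delta$ whenever $\delta\leq e^{-\sigma_0D}/C_0$.

\subsection{Construction of narrow beams}
In Euclidean space one obtains a narrow beam by taking all rays whose direction
lies in a small spherical cap. On a manifold we group the rays according to
their position in phase space at time zero.

\begin{lemma}\label{lem:beams}
For every $\eta>0$, the set $\mathcal R$ is a finite union of beams of aperture
at most $\eta$.
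\end{lemma}

\begin{proof}
Let $\rho_t$ also denote the geodesic flow of $\widehat M$, which exists for all
$t$, and fix a Riemannian distance on $S\widehat M$. Choose $\alpha\in(0,\pi)$
so that a cap of angular radius $\alpha$ occupies a fraction at most $\eta$ of
$\mathbb S^{n-1}$. The set
$$
\big\{(\rho_{-t}(x,v),\rho_{-t}(x,v')):\ 0\leq t\leq T,\ x\in\overline M,\
v,v'\in S_x\overline M,\ \angle(v,v')\geq\alpha\big\}
$$
is compact, and it misses the diagonal of $S\widehat M\times S\widehat M$
because $\rho_{-t}$ is injective. Hence it misses $U\times U$ for every
$U\subset S\widehat M$ of sufficiently small diameter. Cover $S\widehat M$ by
finitely many open sets $U$ of this kind. Then the beams
$$
B_U:=\{(t_0,x_0,v_0)\in\mathcal R:\ \rho_{-t_0}(x_0,v_0)\in U\}
$$
cover $\mathcal R$, and $\chi_{B_U}(t,x,v)=\mathbf 1_U(\rho_{-t}(x,v))$ on
$SM_T$. For fixed $(t,x)$, any two directions at which this function equals $1$
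make an angle less than $\alpha$. So all such directions lie in one cap of
radius $\alpha$, and $\av{\chi_{B_U}}\leq\eta$.
\end{proof}

\section{Inverse coefficient problem}\label{sec:inverse}

\subsection{Reduction to the light ray transform}
In this section, $C$ and the constants in $O(\cdot)$ depend only on $\kappa$,
$T$, $m$ and $\|q\|_{L^\infty}$. In particular, they do not depend on $\eps$, on
the beam, or on the ray.

\begin{proposition}\label{prop:reduction}
Let $0<\eps\leq1/C_0$, let $B$ be a beam of aperture at most $\eps^m$, and let
$f$ solve \eqref{eq:main} with $h=\eps\Theta\chi_B|_{\Gamma_-}$. Then, for a.e.\
$z\in B$,
\begin{equation}\label{eq:formula}
\Big|\frac{f(z(b))}{\Theta(z(b))}-\eps+\eps^mL_{(m-1)\sigma}q(z)\Big|
\leq C\eps^{m+1}.
\end{equation}
\end{proposition}

\begin{proof}
Here $H=\eps\chi_B$, so Theorem~\ref{thm:forward} applies to $u=f/\Theta$ with
$\eta=\eps^m$. By \eqref{eq:K} and \eqref{eq:bounds}, the scattering term in
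$N(u)$ is $O(\eps^{m+1})$. Since $b-a\leq T$, equation \eqref{eq:integral} gives
\begin{equation}\label{eq:ray}
u(z(s))=\eps-\int_a^s(q\Theta^{m-1}u^m)(z(r))\,dr+O(\eps^{m+1}),
\qquad a\leq s\leq b,
\end{equation}
for a.e.\ $z\in B$. As $|u|\leq C_0\eps$ and $m\geq2$, this shows that
$u=\eps+O(\eps^2)$ along the ray, and therefore $u^m=\eps^m+O(\eps^{m+1})$
there. Substitute this in \eqref{eq:ray} and take $s=b$. We obtain
\eqref{eq:formula}, because
\[
\int_a^b(q\Theta^{m-1})(z(r))\,dr=L_{(m-1)\sigma}q(z).\qedhere
\]
\end{proof}

\subsection{Injectivity of the light ray transform}
We include the proof of the following known result
\cite[Section 3.4]{LZ} to keep the paper self-contained.

\begin{proposition}\label{prop:light}
Let $\omega\in L^\infty(SM)$ be such that $I_\omega$ is injective. If
$S\in L^\infty(M_T)$ and $L_\omega S=0$ a.e.\ on $\R\times\p_-SM$, then $S=0$.
\end{proposition}

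\begin{proof}
Consider the moments $S_k(x):=\int_0^Tt^kS(t,x)\,dt$, which belong to
$L^\infty(M)$. Let $k\geq0$ and suppose that $S_j=0$ for all $j<k$; for $k=0$
this is no assumption. By Fubini's theorem and a translation in $t$, for a.e.\
$(x,v)\in\p_-SM$,
\begin{align*}
0&=\int_\R t^kL_\omega S(t,x,v)\,dt\\
&=\int_0^{\tau(x,v)}\Big(\int_0^T(t-s)^kS(t,\gamma_{x,v}(s))\,dt\Big)
e^{-\int_0^s\omega(\rho_r(x,v))\,dr}\,ds=I_\omega S_k(x,v).
\end{align*}
In the last equality we expanded $(t-s)^k$ and used that, by (b), the lower
moments vanish a.e.\ along a.e.\ geodesic. Thus $S_k=0$, and by induction all
moments vanish. For a.e.\ $x$, the function $S(\cdot,x)$ is then orthogonal to
every polynomial on $(0,T)$, so it is zero by the Weierstrass theorem.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_0$ and $C$ large enough to serve for both $q_1$ and $q_2$, and let
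$0<\eps\leq\min\{\delta,1/C_0\}$. By Lemma~\ref{lem:beams}, finitely many beams
of aperture at most $\eps^m$ cover $\mathcal R$. For each such beam $B$, the
data $h=\eps\Theta\chi_B|_{\Gamma_-}$ lie in $\mathcal X_\delta$, so the two
corresponding solutions agree on $\Gamma_+$. Comparing \eqref{eq:formula} for
$q_1$ and for $q_2$, we find
$$
|L_{(m-1)\sigma}(q_1-q_2)|\leq2C\eps
$$
a.e.\ on $B$, and hence a.e.\ on $\mathcal R$. Outside $\mathcal R$ the left
side is zero, since those rays do not meet $SM_T$. Letting $\eps\to0$ along a
sequence yields $L_{(m-1)\sigma}(q_1-q_2)=0$ a.e., and
Proposition~\ref{prop:light} gives $q_1=q_2$.
\end{proof}

\begin{remark}
The scattering coefficient enters \eqref{eq:formula} only through the constant
$C$. Theorem~\ref{thm:main} therefore remains true, with the same proof, when
$\mathcal A_{q_1}$ and $\mathcal A_{q_2}$ are formed with the same $\sigma$ but
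with two different, unknown, bounded scattering coefficients.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bal}
G.~Bal.
Inverse transport theory and applications.
\emph{Inverse Problems}, 25:053001, 2009.

\bibitem{BB}
M.~Bellassoued and Y.~Boughanja.
An inverse problem for the linear Boltzmann equation with time-dependent
coefficient.
arXiv:1904.12570, 2019.

\bibitem{CS96}
M.~Choulli and P.~Stefanov.
Inverse scattering and inverse boundary value problems for the linear Boltzmann
equation.
\emph{Comm. Partial Differential Equations}, 21:763--785, 1996.

\bibitem{CS99}
M.~Choulli and P.~Stefanov.
An inverse boundary value problem for the stationary transport equation.
\emph{Osaka J. Math.}, 36:87--104, 1999.

\bibitem{FIKO}
A.~Feizmohammadi, J.~Ilmavirta, Y.~Kian, and L.~Oksanen.
Recovery of time dependent coefficients from boundary data for hyperbolic
equations.
\emph{J. Spectr. Theory}, 11, 2021. arXiv:1901.04211.

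\bibitem{FIO}
A.~Feizmohammadi, J.~Ilmavirta, and L.~Oksanen.
The light ray transform in stationary and static Lorentzian geometries.
\emph{J. Geom. Anal.}, 31, 2021. arXiv:1911.04834.

\bibitem{LUZ}
R.-Y. Lai, G.~Uhlmann, and H.~Zhou.
Recovery of coefficients in semilinear transport equations.
arXiv:2207.10194, 2022.

\bibitem{LZ}
R.-Y. Lai and H.~Zhou.
Inverse problems for time-dependent nonlinear transport equations.
arXiv:2410.00369, 2024.

\bibitem{LZ26}
R.-Y. Lai and H.~Zhou.
The BGK model with in-flow boundary condition: forward and inverse problems.
arXiv:2607.02831, 2026.

\bibitem{McD}
S.~R. McDowall.
An inverse problem for the transport equation in the presence of a Riemannian
metric.
\emph{Pacific J. Math.}, 216:303--326, 2004.

\bibitem{PSU}
G.~P. Paternain, M.~Salo, and G.~Uhlmann.
\emph{Geometric Inverse Problems: With Emphasis on Two Dimensions}.
Cambridge University Press, 2023.

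\bibitem{RZ}
K.~Ren and Y.~Zhong.
Unique determination of absorption coefficients in a semilinear transport
equation.
\emph{SIAM J. Math. Anal.}, 53, 2021. arXiv:2007.09516.

\bibitem{Rezig}
Z.~Rezig.
An inverse problem for the time-dependent linear Boltzmann equation in a
Riemannian setting.
arXiv:2305.08793, 2023.

\bibitem{SZ}
P.~Stefanov and Y.~Zhong.
Inverse boundary problem for the two photon absorption transport equation.
\emph{SIAM J. Math. Anal.}, 54, 2022. arXiv:2104.06566.

\end{thebibliography}

\end{document}
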